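# The Linear Mass Correction to the $b$ Quark Asymmetry at the $Z$ Pole

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inclusive forward-backward asymmetry of $b$ quarks has a correction linear in $m_b/M_Z$. We show that at large $N_c$ this correction is fixed, to all orders in $\alpha_s$, by the small $x$ limit of the ordinary fragmentation function. We obtain its second order coefficient in closed form, resum its two leading towers of logarithms, and find the leading hadronization correction. At the $Z$ pole the result is twice the one-loop value.

## 1 Introduction

Precision electroweak data pointed to a light Higgs boson well before its discovery. In 2004, Dawson reviewed a global fit which gave $M_h<251$ GeV, and singled out the conflict between the leptonic and hadronic values of the weak mixing angle [1]. The Higgs mass has since been measured and the fit has become a consistency test [2]. The conflict is still with us [3]:

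$$\sin^2\theta^{lept}_{eff}=0.23098\pm0.00026\qquad\textbf{SLD}$$

$$\sin^2\theta^{lept}_{eff}=0.23221\pm0.00029\qquad\textbf{LEP }A_{fb}^{0,b}$$

This note improves the theory of the $b$ asymmetry. It does not give a new fit for $M_h$.

Lee and Moult recently proposed measuring the asymmetry through the inclusive flux of $b$ number, which needs no jets or thrust axis [4]. They give the massless prediction at order $\alpha_s^3$, bound hadronization effects by ${\cal O}(\Lambda_{QCD}/m_b)$, and leave the mass corrections as an open problem. A first measurement with DELPHI data uses this prediction and quotes a QCD scale uncertainty of $4.6\times10^{-5}$ on $\sin^2\theta^{lept}_{eff}$ [5].

The leading mass correction is linear in $m_b$. It is known analytically at one loop [6]. At order $\alpha_s^2$ the asymmetry is known for massless quarks [7] and numerically for massive quarks [8]. We know of no result for the linear term beyond that order.

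We first state our results, then derive the spectrum of slow $b$ quarks and use it to compute the higher order and hadronization corrections. We close with the effect on the weak mixing angle.

## 2 The Asymmetry of the Bottom Flux

Consider $e^+e^-$ annihilation at energy $Q$. The angular distribution of $b$ quarks minus that of $\bar b$ quarks is proportional to $\cos\theta$. Let $R$ be its coefficient divided by the massless Born value, and let $m$ be the pole mass. Then

$$R=R_0+\delta+{\cal O}(m^2/Q^2),\tag{1}$$

where $R_0=1+{\cal O}(\alpha_s^2)$ is the massless result and $\delta$ is $m/Q$ times a series in $\alpha_s$ and logarithms. The total cross section has no linear term, so $\delta$ is also the linear correction to the asymmetry defined by the $b$ quark direction. We write

$$L=\ln\frac Qm,\qquad a=\frac{C_F\alpha_s(Q)}{2\pi},\qquad \kappa=\frac{\beta_0}{2C_F},\qquad \beta_0=\frac{11C_A-2n_f}{3},$$

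so that $da/d\ln Q^2=-\kappa a^2+\dots$. The known one-loop term is

$$\delta=8a\,\frac mQ\qquad\qquad\textbf{Previous Result}\tag{2}$$

We work at large $N_c$ with $n_f/N_c$ fixed. This drops terms proportional to $C_A-2C_F$ and flavor singlet graphs, both of which start at order $\alpha_s^2$.

Let $F(x)$ be the leading power distribution of the asymmetry in $x=2E_b/Q$, normalized like $R$. Its moments $F(N)=\int_0^1dx\,x^{N-1}F(x)$ are the product of the massless coefficient function and the heavy quark fragmentation function [12,13]. Define

$$K(N)=\frac{d\ln F(N)}{d\ln Q^2},\qquad\Phi(N)=\frac{e^{NL}F(N)}{1+N}.$$

Our main result holds at every order in $\alpha_s$:

$$\delta=8\,\frac mQ\oint\frac{dN}{2\pi i}\,\frac{K(N)\,\Phi(N)}{1-N^2}\qquad\qquad\textbf{All Orders}\tag{3}$$

The contour is a small circle around $N=0$. A power correction is thus determined by leading power quantities. At next-to-next-to-leading order (NNLO) we find

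$$\delta=8a\,\frac mQ\left\{1+a\left[\frac{L^2}{2}+\kappa\Big(L+\frac{11}{3}\Big)+3\zeta_2-\frac{14}{3}\right]\right\}\qquad\textbf{NNLO}\tag{4}$$

The next-to-leading logarithmic (NLL) sum contains all terms $a^{k+1}L^{2k}$ and $a^{k+1}L^{2k-1}$. With $\tilde a=C_F\alpha_s(\sqrt{mQ})/2\pi$ and $\xi=\sqrt{\tilde a}\,(L-1)$, it is

$$\delta=8\tilde a\,\frac mQ\,e^{\tilde aL}\,\frac{I_1(2\xi)}{\xi}\qquad\qquad\textbf{NLL}\tag{5}$$

where $I_1$ is a modified Bessel function. In particular, the next term inside the braces of Eq. (4) is

$$a^2\left[\frac{L^4}{12}+\Big(\kappa+\frac16\Big)L^3+{\cal O}(L^2)\right].$$

Our derivation uses leading twist factorization, the method of regions with soft gluon decoupling [14], and large $N_c$ factorization. It has the status of a standard QCD factorization argument, and we test it in Sections 4.1–4.3.

Two ideas come from earlier work. Harmonic analysis on the mass shell has been used for massive particles in Refs. [9]. The cancellation of poles at $N=0$ between a twist two trajectory and its shadow is described in Refs. [11], and it underlies the double logarithmic equation of Refs. [10]. The new steps are the large $N_c$ form of the slow quark spectrum and its use to determine $\delta$.

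## 3 Slow $b$ Quarks

Write the quark momentum as $p=mv$, with $v^0=\cosh\eta$. The velocities form a hyperboloid with measure $d^3v=\sinh^2\eta\,d\eta\,d\Omega$. Define the spectrum $\rho$ by $R=\int\rho(\eta)\,d\eta$. The linear term comes from quarks with $\eta\sim1$.

### 3.1 First order

A slow $b$ quark is produced when the primary quark gives almost all of its momentum to a gluon, $k=Qn/2$ with $n=(1,\hat n)$. The quark propagator is $1/(2p\cdot k)$, and the squared amplitude is $g^2C_F/(p\cdot k)$ times the Born one. The probability per event is

$$dW=\frac a\pi\,\frac{d^3p}{E\,Q\,(n\cdot p)}=\frac a\pi\,\frac mQ\,\frac{d^3v}{v\cdot n}.\tag{6}$$

The direction $\hat n$ carries the Born asymmetry. To obtain $\rho$ we therefore weight Eq. (6) by the cosine $y$ of the angle between $\vec p$ and $\hat n$. For a general exponent the substitution $u=v\cdot n=\cosh\eta-y\sinh\eta$ gives

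$$2\pi\sinh^2\eta\int_{-1}^1\frac{y\,dy}{(v\cdot n)^{1+N}}=\frac{4\pi\,\psi_N(\eta)}{1-N},\tag{7}$$

$$\psi_N(\eta)=\frac{(1-N)\sinh[(1+N)\eta]-(1+N)\sinh[(1-N)\eta]}{2N}.\tag{8}$$

The function $\psi_N$ is even and regular in $N$. At first order,

$$\rho=4a\,\frac mQ\,\psi_0,\qquad\psi_0=\eta\cosh\eta-\sinh\eta.\tag{9}$$

### 3.2 All orders

We now show that at any order in $\alpha_s$, for fixed $\eta$ and $m/Q\to0$,

$$\rho(\eta)=\frac mQ\oint\frac{dN}{2\pi i}\,T(N)\,\psi_N(\eta),\tag{10}$$

where $T$ is an odd polynomial in $1/N$ with coefficients depending on $L$. The argument is the same for a $b$ hadron $H$ in place of the quark.

*Regions.* The relevant momenta are hard, collinear with virtuality $mQ$, and soft with components of order $m$. The observed particle is soft and carries $b$ number. A soft quark line must therefore join the soft subgraph to the rest of the diagram on each side of the cut.

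One such line on each side, attached to a jet, gives the factor $m/Q$ seen in Eq. (6). Attaching it to the hard subgraph, or adding more soft quark lines, costs further powers. Soft gluons couple to each jet through a Wilson line $Y$ along the jet direction. The soft operator in the amplitude is then $[\bar b\,Y_n](tn)$, where $n$ is the direction of the emitting jet, multiplied by Wilson lines from the origin for all jets [14].

*Color.* At large $N_c$ the squared amplitude is a disk bounded by the $b$ line. The cut orders the jets from $b$ to $\bar b$ in the same way on both sides. The soft quark lies on the boundary, so it attaches to the first jet in both the amplitude and its conjugate.

The soft matrix element now factorizes into color singlets. Each pair of neighboring jets gives a closed Wilson loop on which nothing is measured. By unitarity it reduces to its tree level color factor. The remaining singlet is

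$$\sum_X\langle0|[Y_n^\dagger b](t'n)|H(p)X\rangle\,\langle H(p)X|[\bar b\,Y_n](tn)|0\rangle .$$

It depends only on $t-t'$, and the jet contracts it with $n\cdot\gamma$. The structure with an extra $\gamma_5$ vanishes for an unpolarized $H$ by parity. This is the operator definition of the fragmentation function $D_H(z)$ [12]. The only direction it involves is $n$.

In $d=4-2\epsilon$ dimensions we thus have, in terms of bare quantities,

$$E\frac{dW}{d^{d-1}p}=\int d\Omega_n\int\frac{dz}{z^{d-2}}\,D_H(z)\,h\Big(\hat n,\frac{n\cdot p}{z}\Big).\tag{11}$$

The coefficient $h$ contains the hard and jet integrals and does not depend on $m$.

*Scaling.* A hard loop scales as $Q^{-2\epsilon}$ and a jet loop as $(Q\,n\cdot p/z)^{-\epsilon}$. The $z$ integrals then give numbers independent of $p$. At a fixed order, Eq. (11) is therefore a finite sum of terms

$$\frac mQ\int d\Omega_n\,c_j(\hat n,\epsilon,Q,m)\,(v\cdot n)^{-1-j\epsilon}.$$

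Any further analytic regulator can be taken to be a power of $n\cdot k$, which only shifts the exponents.

The Laplacian on the hyperboloid obeys

$$\nabla^2(v\cdot n)^{-\Delta}=\Delta(\Delta-d+2)\,(v\cdot n)^{-\Delta}.$$

The sum is thus annihilated by a finite product of operators $\nabla^2-\lambda_j(\epsilon)$, with every $\lambda_j\to-1$ as $\epsilon\to0$. The renormalized spectrum is finite, so in four dimensions it is annihilated by $(\nabla^2+1)^r$ for some $r$.

In the $\cos\theta$ partial wave, the equation $\nabla^2f=(N^2-1)f$ has one solution that is smooth at $\eta=0$. By Eq. (7) it is $\psi_N/\sinh^2\eta$. The smooth solutions of $(\nabla^2+1)^rf=0$ therefore form a space of dimension $r$, spanned by the first $r$ Taylor coefficients of this solution in $N^2$. This is Eq. (10).

### 3.3 Matching to fast quarks

At fixed $x$ the spectrum is $\rho\,d\eta=F(x)\,dx$, with corrections of order $m^2/Q^2$ [12,13]. An unobserved slow quark does not add a linear term, because the integral of Eq. (11) over all $p$ is scaleless.

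The two descriptions overlap for $1\ll\eta\ll L$, where $x=(m/Q)e^\eta$. The small $x$ limit of the fast spectrum is

$$\rho=\frac mQ\,e^\eta\oint\frac{dN}{2\pi i}\,e^{-N\eta}\,e^{NL}F(N).$$

In Eq. (10) the two growing exponentials of $\psi_N$ contribute equally, since $T$ is odd. The large $\eta$ limit of the slow spectrum is

$$\rho=-\frac mQ\,e^\eta\oint\frac{dN}{2\pi i}\,e^{-N\eta}\,\frac{1+N}{2N}\,T(N).$$

These polynomials in $\eta$ agree only if $\Phi+T/2N$ is regular at $N=0$. Since $T/2N$ is even, we obtain two results:

$$\Phi(N)\ \text{has only even poles at }N=0,\tag{12}$$

$$\rho(\eta)=-2\,\frac mQ\oint\frac{dN}{2\pi i}\,N\,\Phi(N)\,\psi_N(\eta).\tag{13}$$

Now split $\int\rho\,d\eta$ at a point $\eta_0$ in the overlap. All dependence on $\eta_0$ cancels between the two parts. The part of the fast integral that is independent of $\eta_0$ is $F(1)=R_0$, plus even powers of $m/Q$. For the slow integral, Eq. (8) gives

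$$\int_0^{\eta_0}\psi_N\,d\eta=\frac{2}{1-N^2}+\big(\text{terms proportional to }e^{(\pm1\pm N)\eta_0}\big).\tag{14}$$

Keeping the constant,

$$\delta=-4\,\frac mQ\oint\frac{dN}{2\pi i}\,\frac{N\,\Phi(N)}{1-N^2}.\tag{15}$$

By Eq. (12), $\oint dN\,\Phi/(1-N^2)=0$ for every $L$. Differentiate this at fixed $m$, using

$$\frac{d\Phi}{dL}=(N+2K)\,\Phi.\tag{16}$$

It follows that $N$ may be replaced by $-2K$ in the numerator of Eq. (15), which gives Eq. (3). This form is the more useful one. At order $a^r$ it needs the $r$-loop splitting function, but $F$ itself only through order $a^{r-1}$.

## 4 Higher Order Corrections

### 4.1 The second order coefficient

At one loop, $F=1+a\,(2LP_0+c+d)$. The splitting function, the asymmetric coefficient function [15], and the heavy quark initial condition [13] are

$$P_0(x)=\Big[\frac{1+x^2}{1-x}\Big]_+,\qquad d(x)=-\Big[\frac{1+x^2}{1-x}\big(1+2\ln(1-x)\big)\Big]_+,$$

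$$c(x)=(1+x^2)\Big[\frac{\ln(1-x)}{1-x}\Big]_+-\frac32\Big[\frac1{1-x}\Big]_++2\,\frac{1+x^2}{1-x}\ln x+\frac{1-x}2+\Big(4\zeta_2-\frac92\Big)\delta(1-x).$$

Their moments near $N=0$ are

$$P_0=\frac1N+\frac12+(1-2\zeta_2)N+\dots,$$

$$c=-\frac2{N^2}-\frac1N-2-\zeta_2+\dots,\qquad d=-\frac1N+1+2\zeta_2+\dots$$

This provides a first test. The pole part of $\Phi$ is $-2a/N^2$, and the simple pole cancels as Eq. (12) requires. Equation (13) reproduces Eq. (9), and Eq. (3) reproduces Eq. (2).

We next need the two-loop timelike nonsinglet kernel [16]. We drop its $q\to\bar q$ part, which is proportional to $C_A-2C_F$. For $x\to0$ the coefficient of $(\alpha_s/2\pi)^2$ is

$$-C_F^2\Big(\frac32\ln^2x+2\ln x+5\Big)+C_FC_A\Big(\frac12\ln^2x+\frac{17}6\ln x+\frac{187}{18}-\zeta_2\Big)-C_Fn_f\Big(\frac13\ln x+\frac{11}9\Big).$$

Eliminate $n_f$ in favor of $\beta_0$, set $C_A=2C_F$, and divide by $C_F^2$. The poles of the moment are

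$$P_1=-\frac1{N^3}-\frac\kappa{N^2}+\frac1N\Big(\frac73-2\zeta_2+\frac{11}3\kappa\Big).$$

The evolution kernel is $K=aP_0+a^2K_2+\dots$, where

$$K_2=P_1-\kappa c=-\frac1{N^3}+\frac\kappa{N^2}+\frac1N\Big(\frac73-2\zeta_2+\frac{14}3\kappa\Big)+\dots\tag{17}$$

The $a^2$ term of $KF$ is $K_2+P_0(2LP_0+c+d)$, with pole part

$$-\frac3{N^3}+\frac{2L-3+\kappa}{N^2}+\frac1N\Big(2L+3\zeta_2-\frac53+\frac{14}3\kappa\Big).$$

In Eq. (3) this is multiplied by

$$\frac{e^{NL}}{(1+N)(1-N^2)}=1+(L-1)N+\Big(\frac{L^2}2-L+2\Big)N^2+\dots$$

The residue of the product is the square bracket in Eq. (4).

### 4.2 Resummation

Let a prime denote $d/dL$ at fixed $m$, and put $\Omega=N+2K$. By Eq. (16), the functions $\Phi(N)$ and $\Phi(-N)$ solve a common equation

$$\Phi''=U\Phi'+V\Phi,\qquad\Omega'+\Omega^2=U\Omega+V.\tag{18}$$

The second relation, imposed for both signs of $N$, determines $U$ and $V$. They are even in $N$ and depend on $L$ only through $a$. At $a=0$ we have $U=0$ and $V=N^2$.

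The functions $U$ and $V$ have no poles at $N=0$. To see this, note that

$$G=\frac{\Phi(N)-\Phi(-N)}{2N}$$

also solves Eq. (18), and is regular by Eq. (12). At $a=N=0$ it equals $L-1$. Suppose a pole first appeared at some order in $a$, and let $U_*$ and $V_*$ be the coefficients of the highest pole in $U$ and $V$. Equation (18) would then require $U_*+V_*(L-1)=0$ for every $L$, so both vanish.

At first order, Eq. (18) reads $4NP_0=NU_1+V_1$. Hence

$$U=2a+{\cal O}(aN^2,a^2),\qquad V=N^2+4a+{\cal O}(aN^2,a^2).\tag{19}$$

At second order, regularity requires $NK_2=(1+\kappa)P_0-P_0^2$ up to regular terms. This predicts

$$K_2=-\frac1{N^3}+\frac{\kappa}{N^2}+{\cal O}\Big(\frac1N\Big),$$

in agreement with Eq. (17), which is our second test. The terms of the two-loop kernel proportional to $C_A-2C_F$ violate this condition, so the large $N_c$ limit is essential.

Now count $N\sim1/L\sim\sqrt a$. NLL accuracy means keeping relative corrections of order $N$. The terms omitted in Eq. (19) are of relative order $N^2$. We integrate Eq. (18) for $G(\ell)$ from $\ell=0$ to $\ell=L$, with

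$$G(0)=-1+{\cal O}(N^2,a),\qquad G'(0)=1+{\cal O}(N^2,a).$$

The leading solution is $\sinh(\omega\ell)/\omega$, with $\omega=\sqrt{N^2+4\tilde a}$. There are three corrections at NLL:

* The term $U=2a$ gives a factor $e^{\tilde aL}$.
* The initial value $G(0)=-1$ shifts $L$ to $L-1$.
* The coupling runs, $a(\ell)-\tilde a\propto\ell-L/2$. This changes $G(L)$ by an amount proportional to
$$\int_0^Ld\ell\,\sinh[\omega(L-\ell)]\,(\ell-L/2)\,\sinh(\omega\ell)=0 .$$

Thus $G=e^{\tilde aL}\sinh[\omega(L-1)]/\omega$. At each order in $a$, the function $\Phi(N)$ is $e^{NL}$ times a polynomial in $L$. It can therefore be read off from $G$:

$$\Phi=\frac N\omega\,e^{\tilde aL}\,e^{\omega(L-1)}.$$

In Eq. (15) we may replace $1-N^2$ by one at this accuracy. Changing variables with $N\,dN=\omega\,d\omega$ gives

$$\delta=-4\,\frac mQ\,e^{\tilde aL}\oint\frac{d\omega}{2\pi i}\sqrt{\omega^2-4\tilde a}\;e^{\omega(L-1)}=8\tilde a\,\frac mQ\,e^{\tilde aL}\sum_{k\ge0}\frac{\xi^{2k}}{k!\,(k+1)!}.$$

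The square root has been expanded at large $\omega$, as appropriate order by order in $a$. The sum is $I_1(2\xi)/\xi$, which gives Eq. (5).

### 4.3 Running coupling terms

The terms $a^{j+1}\kappa^j$ can be found without using Section 3.2. Give the gluon of Section 3.1 a mass $\lambda$. At leading power the numerator is unchanged, and the propagator becomes $1/(s+\lambda^2)$ with $s=2p\cdot k=mQ\,(v\cdot n)$. Equation (6) is multiplied by $(1+\lambda^2/s)^{-2}$.

The Borel transform of the chain of quark loops is then given by the dispersive formula of Ref. [17]:

$$-\frac{\sin\pi u}{\pi u}\int_0^\infty d\lambda^2\Big(\frac{e^{5/3}Q^2}{\lambda^2}\Big)^u\frac{\partial}{\partial\lambda^2}\Big(1+\frac{\lambda^2}s\Big)^{-2}=(1+u)\Big(\frac{e^{5/3}Q^2}{s}\Big)^u.$$

Equations (7) and (14), with $N=u$, supply the factors $1/(1-u)$ and $1/(1-u^2)$. The result is

$$\delta=8a\,\frac mQ\sum_{j\ge0}(\kappa a)^j\,\frac{d^j}{du^j}\,\frac{e^{u(L+5/3)}}{(1-u)^2}\bigg|_{u=0}\qquad\textbf{Large }\beta_0\tag{20}$$

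The $j=1$ coefficient is $L+11/3$, exactly as in Eq. (4). There it came from the two-loop splitting function and Eq. (3), so this is an independent test of a constant term. The $j=2$ coefficient is $(L+11/3)^2+2$.

## 5 Hadronization

### 5.1 The leading correction

At leading power in $1/Q$, the flux is $R_0$ times the first moment of the fragmentation function [4]. In the graphs we keep, the $b$ quark ends up in exactly one hadron. This moment is therefore one at every order in $\Lambda_{QCD}/m$, and hadronization can enter only through power corrections in $1/Q$.

The leading effect follows by inserting the tree level coefficient, Eq. (6), into Eq. (11). The spectrum keeps the shape $d^3v/(v\cdot n)$, and only its normalization changes:

$$\delta=8a\,\frac{m_{\rm eff}}Q,\qquad m_{\rm eff}=\sum_HM_H\int_0^1\frac{dz}z\,D_H(z)\qquad\textbf{Hadron Level}\tag{21}$$

Here $D_H$ is the nonperturbative fragmentation function at lowest order in $\alpha_s(m)$ [18], normalized by $\sum_H\int dz\,D_H=1$.

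Since $1-z\sim\Lambda_{QCD}/m$, the difference $m_{\rm eff}-m$ is of order $\Lambda_{QCD}$. The hadronization correction is thus of order $\alpha_s\Lambda_{QCD}/Q$, smaller than the estimate of Ref. [4] by a factor of order $\alpha_sm/Q$. It is positive, because $z\le1$ implies $m_{\rm eff}\ge M_B=5.28$ GeV.

### 5.2 An asymmetry with no linear term

Weight each hadron by

$$w(\eta)=\coth\eta-\frac\eta{\sinh^2\eta}.$$

Then $w\cos\theta$ is a harmonic function on the hyperboloid, of the kind used for the asymptotic charges of massive particles [19]. Since $w\to1$ for fast particles, $R_0$ is unchanged.

For $f=\psi_N/\sinh^2\eta$, Green's identity gives

$$(N^2-1)\int_0^{\eta_0}w\,\psi_N\,d\eta=\sinh^2\eta\,\big(w\,\partial_\eta f-f\,\partial_\eta w\big)\Big|_{\eta_0}.$$

At large $\eta_0$ the right side contains only odd powers of $e^{\eta_0}$, multiplied by $e^{\pm N\eta_0}$ and powers of $\eta_0$. There is no constant term. By Eq. (10), the weighted flux has no linear mass or hadronization correction at any order, for each hadron species separately.

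This weight has a direct meaning. A spinless $B$ meson with speed $\beta=\tanh\eta$ decays isotropically. The mean cosine between a massless decay lepton and the meson direction is

$$\frac12\int_{-1}^1dy\,\frac{y+\beta}{1+\beta y}=w(\eta).$$

The result therefore applies to the charge asymmetry of leptons from $B$ mesons, without momentum cuts and after correcting for mixing. Its quadratic mass correction is larger, however, about $-4\%$ at Born level on the $Z$ pole.

## 6 The Weak Mixing Angle

We take $Q=91.19$ GeV, $m=4.8$ GeV, $n_f=5$ and $\alpha_s(Q)=0.118$. Then $L=2.94$, $a=0.0250$, $\kappa=23/8$ and $\alpha_s(\sqrt{mQ})\simeq0.152$. To combine Eqs. (4) and (5), we multiply Eq. (5) by

$$1+\tilde a\Big(\frac{11}3\kappa+3\zeta_2-\frac{31}6\Big)\simeq1.33 .$$

The Born asymmetry obeys $d\ln A_{fb}^{0,b}/d\sin^2\theta^{lept}_{eff}\simeq-54$. Including $\delta$ therefore raises the angle extracted from the flux by about $\delta/54$.

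| Approximation | $\delta$ | Shift in $\sin^2\theta^{lept}_{eff}$ |
|---|---|---|
| One loop, Eq. (2) | 1.05% | $1.9\times10^{-4}$ |
| NNLO, Eq. (4) | 1.68% | $3.1\times10^{-4}$ |
| NNLO + NLL | 2.1% | $3.9\times10^{-4}$ |

The series converges slowly. The next two terms of Eq. (20), expanded in $\tilde a$, would raise the last entry by about 15%. Hadronization adds at least another 0.1% to $\delta$, by Eq. (21).

The full shift is about eight times the scale uncertainty quoted in Ref. [5], although still well below the experimental error of $2\times10^{-3}$. The part beyond NNLO, $0.8\times10^{-4}$, is absent from the massive calculations of Ref. [8] and exceeds that scale uncertainty on its own.

In the Standard Model, $\sin^2\theta^{lept}_{eff}$ rises by about $4.8\times10^{-4}$ per unit of $\ln M_h$ [20]. Omitting $\delta$ would change the Higgs mass inferred from this observable alone by about a factor of two.

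## 7 Outlook

The linear mass correction to the bottom flux can now be computed from leading power ingredients at any order. Several limitations remain:

* We have not computed the terms proportional to $C_A-2C_F$ or the singlet terms. About 80% of the bracket in Eq. (4) comes from the $\beta_0$ term, whose color factor is exact.
* Corrections of order $m^2/Q^2$ are not negligible at the $Z$ pole. A complete prediction should add our terms beyond order $\alpha_s^2$ to a massive NNLO calculation.
* The LEP measurements used the thrust axis and event selections which disfavor slow hadrons. Our numbers do not apply to them directly, and they do not resolve the conflict with SLD.

The next step is to evaluate Eq. (3) at order $\alpha_s^3$, which requires only the three-loop timelike splitting function and the two-loop form of $F(N)$.
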